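# A short proof of Menzies' non-abelian Katz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Menzies' theorem relating the $p$-curvature of the non-abelian Gauss–Manin connection to the non-abelian Kodaira–Spencer map. Both invariants are read off from Taylor's formula. Vanishing passes from one to the other by taking the coefficient of $t$ in a horizontal endomorphism defined modulo $t^3$. For odd $p$, the proof also removes the hypothesis that Frobenius lifts.

## 1. Introduction

Let $X\to S\to T$ be smooth separated morphisms in characteristic $p$. Katz [K2, Theorem 3.2] identified the graded $p$-curvature of the Gauss–Manin connection with the Frobenius twist of the Kodaira–Spencer map. Menzies [M, Theorem 8.5] gave an analogue for the moduli stack of flat bundles on $X/S$. Assuming that the relative Frobenius lifts modulo $p^2$, it makes three assertions:

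- **(a)** The graded $p$-curvature is the Frobenius twist of the non-abelian Kodaira–Spencer map.
- **(b)** If the $p$-curvature vanishes, so does the Kodaira–Spencer map.
- **(c)** In that case the Gauss–Manin connection extends over the Hodge filtration.

**Previous proofs.** Menzies uses formal groupoids and their quotient stacks, and obtains (b) by a closure argument in the conjugate moduli stack.

For projective families, Lam and Litt prove a first-order form of (a) [LL2, Theorem C]. They also prove a characteristic-zero form of (b), with no Frobenius lift, assuming vanishing for infinitely many primes [LL2, §4]. That proof uses the Ogus–Vologodsky correspondence and an isosingularity principle at nilpotent Higgs bundles.

Barz [B, Theorem 5.12] gives a conceptual proof of a first-order form of (a), using sheared de Rham stacks. His theorem does not include (b) or (c).

**What is new.** We prove all three assertions by short computations with transition functions. The main new step is the coefficient map of Proposition 3, which replaces the closure and isosingularity arguments. We need no de Rham stacks, no geometry of the moduli spaces, and no comparison theorem for cohomology.

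We obtain (a) and (b) to all divided-power orders, for a single prime and in any rank, without properness. Part (a) needs no lifting. For odd $p$, parts (b) and (c) need no lift of Frobenius, which to my knowledge is new for a single prime.

**Borrowed ideas.** The first-order formulas in Proposition 2 are due to Chen [C] and Fu–Sheng [FS] for the Kodaira–Spencer map, and to Lam–Litt [LL1, Lemma B.4.3] for the $p$-curvature. The test bundle in Proposition 3 is an inverse Cartier transform [OV], in the form given by Lan–Sheng–Zuo [LSZ]. Scaling the Higgs field by $t$ already appears in [M, Lemma 8.4]. We prove everything we need from these sources.

**Classical inputs.** Write $F:X\to X'$ for the relative Frobenius and $d$ for the canonical connection on a pullback by $F$. Besides Taylor's formula and the Deligne–Illusie maps recalled in §4, we use the following.

- *Cartier descent* [K1, 5.1]. The functor $E\mapsto(F^*E,d)$ is an equivalence from bundles on $X'$ to flat bundles with zero $p$-curvature. Its inverse takes horizontal sections.
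- The $p$-curvature $\psi(u)=\nabla_u^p-\nabla_{u^p}$ is $p$-linear in $u$, and its values are horizontal endomorphisms [K1, 5.2].
- *Jacobson's formula* [J, V.7]. We have $(v+w)^p=v^p+w^p+L(v,w)$, where $L$ is a Lie polynomial of degree $p$ whose part linear in $w$ is $\operatorname{ad}(v)^{p-1}w$.

## 2. Definitions and statement

### The moduli stacks

Fix a rank $r$, and let $Z\subset X$ be either empty or a section of $X/S$. All bundles have rank $r$ and are trivialized along $Z$. The empty case gives the usual stacks. A section gives the framed moduli, denoted $R$ in [M], whose quotients by $GL_r$ are the usual stacks. Menzies uses both, and we prove the theorem for each.

For an $\mathcal O_S$-algebra $A$, consider the following objects on $X_A/A$.

- $M_{\rm dR}(A)$ consists of flat bundles $(V,\nabla)$.
- $M_{\rm Hod}(A)$ consists of bundles with an integrable $\lambda$-connection, where $\lambda\in A$. Its fibre at $\lambda=0$ is the stack $M_{\rm Dol}$ of Higgs bundles $(E,\theta)$.
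- $M_{\rm conj}(A)$ consists of flat bundles with a factorization $\psi=\mu\vartheta$. Here $\mu\in A$, and $\vartheta$ is a $p$-linear map from vector fields to commuting horizontal endomorphisms. (Menzies substitutes $\mu=\lambda^p$, which changes nothing below.)

The last two stacks are the Hodge and conjugate filtrations of $M_{\rm dR}$.

Let $F_S$ be the absolute Frobenius of $S$, and let a prime denote pullback from $X$ to $X'$. A point of $F_S^*M_{\rm Dol}$ is a Higgs bundle on $X'_A$. Cartier descent therefore gives an equivalence with the fibre at $\mu=0$:
$$
C:F_S^*M_{\rm Dol}\xrightarrow{\ \sim\ }M_{{\rm conj},0},\qquad (E,\theta)\mapsto(F^*E,d,\vartheta),\quad \vartheta(u)=F^*\theta(u').
$$

### The Gauss–Manin connection

We write the stratifications of [S, §8] and [M, §§4–7] in coordinates. All statements are local on $S$ and on $\operatorname{Spec}A$, and we shrink these without comment.

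Let $S$ be affine with étale coordinates $s_a$ over $T$, and put $\tau_a=1\otimes s_a-s_a\otimes1$. Let $X_1,X_2$ be the two pullbacks of $X$ to the formal neighbourhood of the diagonal in $S\times_TS$.

Cover $X$ by affine opens $U_i$ with étale coordinates over $S$ that vanish on $Z$. There is a unique isomorphism $\phi_i:U_{i,2}\to U_{i,1}$ that preserves these coordinates and is the identity modulo $(\tau)$. It preserves $Z$. If $x_l$ are the coordinates of $U_i$, with dual vector fields $\partial_l$, then on $U_i\cap U_j$ we can write
$$
y_l:=\phi_j^*x_l-\phi_i^*x_l=\sum_a\tau_a y_{al},\qquad y_{al}\equiv\kappa_{a,ij}(x_l)\pmod{(\tau)}.\tag{1}
$$
The relative vector fields $\kappa_{a,ij}$ vanish along $Z$. They form the usual Kodaira–Spencer cocycle $\kappa_a$ of $\partial/\partial s_a$.

Angle brackets denote divided power algebras, completed by degree. Objects over them are compatible systems over their truncations. The Gauss–Manin connection *transports* $V\in M_{\rm dR}(A)$ to a flat bundle on $X_2$ over $A\langle\tau\rangle$. This bundle is glued from the $\phi_i^*V$ by Taylor's formula
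$$
\phi_j^*e\longmapsto\sum_\alpha y^{[\alpha]}\,\phi_i^*(\nabla^\alpha e),\qquad \nabla^\alpha=\prod_l\nabla_{\partial_l}^{\alpha_l}.\tag{2}
$$

Transport on the two filtrations is given by the same formula, rescaled as follows. The coefficients are computed with $\lambda,\mu$ as indeterminates and then specialized.

- On $M_{\rm Hod}$, use the ring $A\langle\sigma\rangle$ with $\tau_a=\lambda\sigma_a$, and replace $y_l$ by $y_l/\lambda=\sum_a\sigma_ay_{al}$.
- On $M_{\rm conj}$, use the ring $(A[\tau]/(\tau_a^p))\langle\eta\rangle$ with $\eta_a^{[m]}=\mu^m\tau_a^{[pm]}$. For $0\le n<p$, replace $y_l^{[pm+n]}\nabla_{\partial_l}^{pm+n}$ by $\big(\mu^my_l^{[pm+n]}\big)\vartheta(\partial_l)^m\nabla_{\partial_l}^n$.

The last coefficient is defined over the stated ring. Indeed, expanding (1) gives
$$
\mu^m y_l^{[pm+n]}=\sum_{\gamma,\delta}\mu^{m-|\gamma|}\,\eta^{[\gamma]}\,\frac{\tau^\delta}{\delta!}\prod_a y_{al}^{\,p\gamma_a+\delta_a},\tag{3}
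$$
where $0\le\delta_a<p$ and $p|\gamma|+|\delta|=pm+n$, so that $|\gamma|\le m$. The compatibilities needed for gluing are the usual Taylor identities between differential operators. They survive rescaling because the indeterminates $\lambda,\mu$ are non-zero-divisors.

### The two invariants

The *Kodaira–Spencer map* $\mathrm{KS}$ is transport on $M_{\rm Hod}$ at $\lambda=0$.

The *$p$-curvature* $\Psi$ is transport on $M_{\rm conj}$ modulo the ordinary ideal $(\tau)$. At $\mu=1$ it is the $p$-curvature of $M_{\rm dR}$, and at $\mu=0$ it is the associated graded $\operatorname{gr}\Psi$. These are the definitions of [M, §§6.4, 8.2, 8.3].

In both cases $\tau=0$, so $X_1=X_2$. Each invariant thus sends an object to a deformation of that object, over $A\langle\sigma\rangle$ or $A\langle\eta\rangle$. It *vanishes* if all these deformations are trivial. On a moduli scheme, this says that the stratification is the identity. On a stack, it asserts that trivializations exist, and does not single one out.

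Bost's condition is that the horizontal vector fields are closed under $p$-th powers. On a moduli scheme, let $D_a$ be the horizontal lift of $\partial/\partial s_a$. Transport is $\sum\tau^{[\beta]}D^\beta$, which modulo $(\tau)$ is $1+\sum\eta_aD_a^p+\cdots$. Since $D_a^p$ is vertical, Bost's condition says that every $D_a^p$ is zero. In other words:

> **(B)** On $M_{\rm dR}$, the deformations $\Psi(V)$ are trivial to first order in $\eta$.

This formulation makes sense without representability. In §6 we check that it also follows from $p$-closedness on the charts of an algebraic stack.

Our lifting hypothesis is the following.

> **(L)** $S$ has a flat lift $\tilde S$ over $\mathbb Z/p^2$, and $X,X'$ have smooth lifts $\tilde X,\tilde X'$ over $\tilde S$. Either $F$ lifts to $\tilde X\to\tilde X'$ (Menzies' hypothesis), or $p$ is odd.

**Theorem.**

**(a)** *The equivalence $C$ identifies the stratifications $F_S^*\mathrm{KS}$ and $\operatorname{gr}\Psi$, with $F_S^*\sigma_a=\eta_a$.*

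**(b)** *Assume (L) and (B). Then $F_S^*\mathrm{KS}$ vanishes. If $\mathcal O_S\to F_{S*}\mathcal O_S$ splits locally, as it does whenever $T$ is smooth over a field, then $\mathrm{KS}$ vanishes.*

**(c)** *If $\mathrm{KS}$ vanishes, the Gauss–Manin connection extends over the Hodge filtration. Precisely, let $E\in M_{\rm Hod}(A)$ with $\lambda$ a non-zero-divisor. Then the first-order Gauss–Manin transport of $E[1/\lambda]$ extends to a deformation of $E$ on $X_2$ over $A[\tau]/(\tau)^2$.*

*On any open subscheme $Y\subset M_{\rm Hod}$ flat over $\mathbb A^1$, the extension is a unique integrable connection and defines a stratification to all orders. If $Y$ is not flat, the same holds on the schematic closure of $Y[1/\lambda]$.*

The provisos in (b) and (c) make explicit two assumptions of [M]. The end of its proof uses injectivity of Frobenius pullback on the base, and its §6.7 requires filtrations to be flat over $\mathbb A^1$. We show in §6 that the theorem becomes false if either proviso is simply deleted.

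## 3. Proof of (a)

For an object $E$ of one of our stacks, let $\mathcal A_E$ be the sheaf of endomorphisms that commute with its structure and vanish along $Z$. Given Čech cocycles $c_a$ with values in the centre of $\mathcal A_E$, let $E^c$ be the deformation obtained by regluing $E\langle\sigma\rangle$ with
$$
\exp\Big(\sum_a\sigma_ac_{a,ij}\Big):=\sum_\beta\sigma^{[\beta]}\prod_a c_{a,ij}^{\beta_a}.
$$
We use the same notation with $\eta$ in place of $\sigma$. The cocycles $\theta(\kappa_a)$, $\vartheta(\kappa_a)$ and $\psi(\kappa_a)$ are central by the definition of $\mathcal A_E$.

**Lemma 1.** *The following are equivalent: $E^c$ is trivial; $E^c$ is trivial to first order; each $c_a$ is a coboundary in $\mathcal A_E$.*

*Proof.* A first-order trivialization is a family $1+\sum_a\sigma_ab_{a,i}$ with $b_{a,i}\in\mathcal A_E(U_i)$ and $c_{a,ij}=b_{a,j}-b_{a,i}$. Given such a family, put $g_i=\prod_a\exp(\sigma_ab_{a,i})$, with the factors in a fixed order. Since the $c_a$ are central, $g_j=g_i\exp(\sum_a\sigma_ac_{a,ij})$. So the $g_i$ trivialize $E^c$. ∎

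**Proposition 2.** *We have $\mathrm{KS}(E,\theta)=E^{\theta(\kappa)}$ and, for every $\mu$, $\Psi(V,\nabla,\vartheta)=V^{\vartheta(\kappa)}$.*

*Proof.* In both cases $\tau=0$, so $\phi_i=\mathrm{id}$ and $y_{al}=\kappa_a(x_l)$, omitting the indices $ij$. In the Higgs case, (2) becomes
$$
\prod_l\sum_m\Big(\sum_a\sigma_a\kappa_a(x_l)\Big)^{[m]}\theta(\partial_l)^m=\exp\Big(\sum_a\sigma_a\theta(\kappa_a)\Big).
$$
In the conjugate case, only the terms with $\delta=0$ survive in (3). These have $n=0$ and $|\gamma|=m$. Since $\vartheta$ is $p$-linear, (2) becomes
$$
\prod_l\sum_m\Big(\sum_a\eta_a\kappa_a(x_l)^p\Big)^{[m]}\vartheta(\partial_l)^m=\exp\Big(\sum_a\eta_a\vartheta(\kappa_a)\Big).\qquad∎
$$

Thus $F_S^*\mathrm{KS}$ reglues a Higgs bundle on $X'_A$ by $\exp(\sum_a\eta_a\theta(\kappa_a'))$. The functor $C$ carries this transition function to $\exp(\sum_a\eta_a\vartheta(\kappa_a))$, which is that of $\operatorname{gr}\Psi$.

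The resulting isomorphism is the identity on each $U_i$. It is therefore functorial and unchanged by adding charts to the cover, so it is defined globally on $S$. It also respects composition of transports, because a composite of coordinate-preserving maps $\phi_i$ again preserves the coordinates. This proves (a).

## 4. Proof of (b)

We identify the underlying topological spaces of $X_A$, $X'_A$ and $X_{A[t]/t^3}$.

**Proposition 3.** *Assume (L). For every Higgs bundle $(E,\theta)$ on $X'_A$, there are a flat bundle $V$ on $X_{A[t]/t^3}$ and an additive map of sheaves*
$$
\rho:\mathcal A_V\to\mathcal A_E
$$
*such that $\rho(\psi(u))=\theta(u')$ for every local vector field $u$ of $X/S$ vanishing along $Z$.*

*Proof.* **The bundle.** By smoothness, $F|_{U_i}$ has a lift $\tilde F_i$. If $F$ lifts globally, take the restrictions of one lift. For lifts $\tilde x,\tilde x'$ of a function $x$ and of $x'$, write $\tilde F_i^*\tilde x'=\tilde x^p+pq_i$. As in [DI, proof of Theorem 2.1], $\zeta_i=d\tilde F_i/p$ and $h_{ij}=(\tilde F_j^*-\tilde F_i^*)/p$ define $\mathcal O_{X'}$-linear maps on $\Omega^1_{X'/S}$, with
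$$
\zeta_i(dx')=x^{p-1}dx+dq_i,\qquad h_{ij}(dx')=q_j-q_i.
$$
So $\zeta_i$ takes values in closed forms, $h$ is a cocycle, and $dh_{ij}=\zeta_j-\zeta_i$.

Put $\theta_l=F^*\theta(\partial_l')$. These endomorphisms are killed by $d$. They generate a commutative algebra $\mathcal O[\theta]\subset\mathcal End(F^*E)$ that is stable under differentiation. On $U_i$, give $F^*E[t]/t^3$ the connection
$$
\nabla_i=d+t\,\zeta_i(\theta),\qquad \zeta_i(\theta)=\sum_l\theta_l\,\zeta_i(dx_l').
$$
It is flat because the forms are closed and the $\theta_l$ commute.

If $F$ lifts, these connections agree and define $V$. Otherwise $p$ is odd, and we glue by
$$
G_{ij}=1+t\,h_{ij}(\theta)+\tfrac12t^2h_{ij}(\theta)^2.
$$
Modulo $t^3$ this is a cocycle with $dG_{ij}=t\,G_{ij}\,dh_{ij}(\theta)$, so $\nabla_iG_{ij}=G_{ij}\nabla_j$. Since $Z_A$ is affine, the trivialization along $Z$ lifts to $V$.

**Its $p$-curvature.** On $U_i$ we have $\nabla_{\partial_l}=\partial_l+tw_l$, where $w_l=x_l^{p-1}\theta_l+\partial_l(q)$ for some $q\in\mathcal O[\theta]$. The derivatives of $w_l$ commute with one another, $\partial_l^p=0$, and $(p-1)!=-1$. Jacobson's formula therefore gives
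$$
\psi(\partial_l)=t\,\partial_l^{p-1}(w_l)+t^pw_l^p=-t\,\theta_l+t^pw_l^p.\tag{4}
$$
(This corrects the value $t^p\theta_l$ stated in [M, Lemma 8.4].)

**The coefficient map.** Let $b=b_0+tb_1+t^2b_2$ be a local section of $\mathcal A_V$, written in the chart $U_i$. Being horizontal, it commutes with (4). Now compare coefficients.

1. The coefficient of $t$ in $[b,\psi(\partial_l)]=0$ gives $[b_0,\theta_l]=0$. So $b_0$ commutes with all of $\mathcal O[\theta]$.
2. The coefficient of $t^2$ then gives $[b_1,\theta_l]=0$. For $p=2$, the extra term $[b_0,w_l^2]$ vanishes by step 1.
3. The coefficient of $t$ in $\nabla_ib=0$ gives $db_1=-[\zeta_i(\theta),b_0]=0$.
4. Conjugating by $G_{ij}$ changes $b_1$ by $[h_{ij}(\theta),b_0]=0$.

By steps 2 and 3 and Cartier descent, $-b_1=F^*\rho(b)$ for a unique Higgs endomorphism $\rho(b)$. It is independent of the chart by step 4. It vanishes along $Z'$, because $b_1$ vanishes along $Z$ and $F$ maps $Z$ isomorphically onto $Z'$. Finally, (4) and $p$-linearity give $\rho(\psi(u))=\theta(u')$. ∎

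Now assume (B) and apply it to $V$. By Proposition 2 and Lemma 1, there are $b_{a,i}\in\mathcal A_V(U_i)$ with $\psi(\kappa_{a,ij})=b_{a,j}-b_{a,i}$. Applying $\rho$ gives
$$
\theta(\kappa'_{a,ij})=\rho(b_{a,j})-\rho(b_{a,i}).\tag{5}
$$
By the same two results, $F_S^*\mathrm{KS}$ vanishes.

Suppose further that $\pi:F_{S*}\mathcal O_S\to\mathcal O_S$ is a linear retraction, and let $(E,\theta)$ be a Higgs bundle on $X_A$. Its base change to $A'=A\otimes_{\mathcal O_S}F_{S*}\mathcal O_S$ is a Higgs bundle on $X'_{A'}$. So by (5), $\theta(\kappa_a)\otimes1$ is a coboundary.

Apply $1\otimes\pi$ to this coboundary relation. This map is $\mathcal End(E)$-linear on both sides, so it preserves commutation with $\theta$ and vanishing along $Z$. Hence $\theta(\kappa_a)$ is a coboundary in $\mathcal A_E$, and $\mathrm{KS}$ vanishes. This proves (b).

## 5. Proof of (c)

Let $(E,\nabla)\in M_{\rm Hod}(A)$ with $\lambda$ a non-zero-divisor, and work modulo $(\tau)^2$. By (2), the Gauss–Manin transport of $(E[1/\lambda],\nabla/\lambda)$ has transition maps
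$$
\epsilon_{ij}(\phi_j^*e)=\phi_i^*e+\lambda^{-1}\sum_a\tau_a\nabla_{\kappa_{a,ij}}e.
$$
We remove the pole by a gauge transformation.

Since $\mathrm{KS}$ vanishes at $E/\lambda E$, its cocycles $\theta(\kappa_a)$ are coboundaries. Lift the bounding cochains to endomorphisms $b_{a,i}$ of the bundle $E$ on the affine opens $U_i$, vanishing along $Z$. Then
$$
\nabla_{\kappa_{a,ij}}+b_{a,i}-b_{a,j}\equiv0,\qquad[\nabla,b_{a,i}]\equiv0\pmod\lambda.\tag{6}
$$
Put $g_i=1+\lambda^{-1}\sum_a\tau_ab_{a,i}$. The transformed transition maps and $\lambda$-connections are
$$
g_i\epsilon_{ij}g_j^{-1}(\phi_j^*e)=\phi_i^*e+\sum_a\tau_a\,\frac{\nabla_{\kappa_{a,ij}}+b_{a,i}-b_{a,j}}{\lambda}\,e,
$$
$$
g_i(\phi_i^*\nabla)g_i^{-1}=\phi_i^*\nabla-\sum_a\tau_a\,\frac{[\nabla,b_{a,i}]}{\lambda}.
$$
By (6), neither has a pole. The gluing, Leibniz, integrability and framing identities hold because they hold after inverting $\lambda$. This is the required deformation of $E$.

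Now let $Y\subset M_{\rm Hod}$ be an open subscheme, and let $\bar Y$ be the schematic closure of $Y[1/\lambda]$. Apply the above to the universal family on affine opens $\operatorname{Spec}A\subset\bar Y$. The resulting map $\operatorname{Spec}A[\tau]/(\tau)^2\to Y$ factors through $\bar Y$, since its source has no $\lambda$-torsion. So the horizontal vector fields $D_a$ extend to $\bar Y$.

The extensions are unique and commute, as one checks after inverting $\lambda$. Hence $\sum_\beta\tau^{[\beta]}D^\beta$ extends the stratification to all orders. This proves (c) and completes the proof of the theorem. ∎

By uniqueness, the extension is equivariant for scaling and change of frame whenever $Y$ is stable under them. In the framed case it therefore descends to $[\bar Y/GL_r]$. This is the descent to $(S/T)_{\rm dR}\times\mathbb A^1$ in which [M] expresses (c).

## 6. Remarks on the hypotheses

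Nothing in this section is used in the proof.

### Bost's condition on charts

Suppose that $X/S$ is quasi-compact and $M_{\rm dR}$ is algebraic. Let $\operatorname{Spec}A$ be a smooth chart, with family $(V,\nabla)$. For a derivation $w$ of $A$, let $w_i$ be its extension to $U_{i,A}$ that kills the coordinates.

Horizontality of $w$ means that $\nabla$ extends in the direction $w$. That is, there are operators $W_i$ on $V|_{U_i}$ that obey the Leibniz rule for $w_i$, kill the frame along $Z$, and satisfy
$$
[W_i,\nabla_u]=\nabla_{[w_i,u]},\qquad W_j-W_i=\nabla_{w_j-w_i}.
$$

Take a horizontal lift $w$ of $\partial/\partial s_a$, so that $u:=w_j-w_i=-\kappa_{a,ij}$. If $w^p$ is also horizontal, with operators $W_i'$, then $b_i=W_i^p-W_i'$ lies in $\mathcal A_V$. Jacobson's formula gives
$$
b_j-b_i=\big(\nabla_u^p+\nabla_{L(w_i,u)}\big)-\nabla_{u^p+L(w_i,u)}=\psi(u).
$$
So $\psi(\kappa_a)$ is a coboundary on the chart. Every family is étale locally pulled back from a chart, and the Čech complex commutes with flat base change. Hence (B) holds.

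In the two examples below, $p$ is odd, $k$ is algebraically closed, $r=1$ and $Z=\emptyset$. We write $\mathcal E$ for the Legendre family over its ordinary locus and $\mathcal E_c$ for one fibre. The Kodaira–Spencer class $\kappa_0$ of $\mathcal E$ is nowhere zero. On a lift of an ordinary abelian scheme, the quotient by the canonical subgroup lifts the relative Frobenius.

### Some condition on the base is needed in (b)

Take $T=\operatorname{Spec}k[\varepsilon]/\varepsilon^2$ and $S=\mathbb A^1_T$. Let $X$ be the pullback of $\mathcal E$ along $s\mapsto c+\varepsilon s$. Then $\kappa=\varepsilon\kappa_0$, so $\psi(\kappa)=\varepsilon^p\psi(\kappa_0)=0$ and (B) holds. But for the Higgs bundle $(\mathcal O,dx/y)$, the class of $\theta(\kappa)$ is $\varepsilon$ times a generator of $H^1(X,\mathcal O)$. So $\mathrm{KS}$ does not vanish.

### Flatness is needed in (c)

Take $T=\operatorname{Spec}k$, and put
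$$
N=\mathcal E\times\mathcal E_c\times\mathcal E_c,\qquad X=(N\setminus N[2])/\pm1.
$$
The lift of Frobenius on $N$ descends to $X$. The $p$-curvature of a flat line bundle is a global relative $1$-form on $X'_A$. Its pullback extends to a $(-1)$-invariant form on $N'_A$, so it is zero. Thus (B) holds, and $\mathrm{KS}$ vanishes by (b).

Let $\Delta\subset\mathcal E_c\times\mathcal E_c$ be the diagonal. The divisor $\Delta\times\mathcal E_c$ descends to $X_c$ and defines a line bundle $\mathcal L$. On $N_c$, the line bundle of this divisor does not deform to first order along $S$, since a deformation would trivialize $\mathcal E$ to first order. The obstruction lies in $H^2(N_c,\mathcal O)$, and it survives the removal of finitely many points from this smooth threefold.

Hence no tangent vector of $M_{\rm Hod}$ at $(\mathcal L,0)$ lifts $\partial/\partial s$. So no connection exists at that point.
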